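# Phase Diagram of the Two Dimensional XY Model with Competing Symmetry Breaking Fields

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the square lattice XY model with coupling $K$ and competing four and eight fold fields $h_4$ and $h_8$. Mean field theory and simulations indicate an intermediate phase, bounded by two lines which approach $h_4=\pm4h_8$ at low temperature. We prove that this phase exists and locate its boundaries. For large $K$ and every $h_8\ge\exp(-K^{1/5})$, the number of pure phases changes from exactly eight to exactly four at

$$|h_4|=4h_8\Big[1-\frac{6}{\pi K}\ln\Big(1+\frac{K^2}{h_8}\Big)+O\Big(\frac1K\Big)\Big].$$

For $h_8\gg K^2$ we also determine the coefficient of the last term. The proof combines a finite size criterion for the transfer matrix with an evaluation of the partition function on tori a few correlation lengths wide. The order of the transition is not determined.

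## 1. Introduction

Spin waves prevent a planar magnet from ordering in two dimensions [1]. A crystal field of order $p$ removes the continuous symmetry, and José *et al.* [2] showed by renormalization group arguments that it is relevant at low temperature.

When the leading field is tuned through zero, its second harmonic decides how the spins change direction. Selinger and Nelson [3] analysed this for liquid crystals. Ala-Nissila, Granato, Kankaala, Kosterlitz and Ying [4] treated four and eight fold fields, which describe H/W(100). For competing fields they predicted an intermediate phase between two Ising lines, ending at $h_4=\pm4h_8$ as $K\to\infty$, and tested this numerically at $h_4=0.06$, $h_8=0.15$.

The same scenario has since been studied in the double sine-Gordon field theory [5] and in simulations of related models [6]. The rigorous results closest to it concern other regimes. Contour methods for continuous spins [7] need fields proportional to $K$, with $|h_4|/4h_8$ held away from one. The transition of the continuum $\phi^4$ theory is established [8], as is universality for small finite range perturbations of the Ising model [9]. To our knowledge none of these covers the XY model at fixed fields, where the correlation length diverges as $K\to\infty$.

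In this paper we classify the translation invariant Gibbs states at large $K$ for all $h_4$ outside two windows of width $O(h_8/K)$. The windows lie at a distance from the mean field lines which, at fixed $h_8$, exceeds their width by a factor $\ln K$.

Section 2 states the results. Section 3 reduces them to estimates on two finite tori. Its doubling lemma is the purity bootstrap introduced for the Haldane gap [10]; see [11] for extensions to nearly degenerate levels and to uniqueness of ground states. We apply it to the sum over twisted boundary conditions known from orbifold models [12]. Section 4 treats weak fields, using a self-consistent mass as in [13] and a variational estimate modelled on [14]. Section 5 treats strong fields.

## 2. Model Hamiltonian and Phase Diagram

The spins are angles $\phi_i$ on $\mathbb Z^2$ with weight $e^{-H}$, where

$$H=K\sum_{\langle i,j\rangle}[1-\cos(\phi_i-\phi_j)]+\sum_iV(\phi_i),\qquad V(\phi)=-h_4\cos4\phi+h_8\cos8\phi. \tag{1}$$

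The fields compete when $h_8>0$. With $b=h_4/4h_8$ we have $V=2h_8(\cos4\phi-b)^2+\text{const}$. A rotation by $\pi/4$ reverses $b$, so the proofs assume $b\ge0$. The Hamiltonian is invariant under the group $D_4$ of the eight maps $\phi\mapsto\pm\phi+n\pi/2$. Its rotation subgroup is $\mathbb Z_4$.

A *pure phase* is an ergodic translation invariant Gibbs state. For $\Gamma=\mathbb Z_4$ or $D_4$, we call the model *$\Gamma$-ordered* if the following hold.

1. There are exactly $|\Gamma|$ pure phases, and $\Gamma$ permutes them transitively. If $\Gamma=\mathbb Z_4$, each is invariant under a reflection in $D_4$.
2. In each pure phase, truncated correlations of bounded local $\Gamma$-invariant observables decay exponentially.
3. On large tori of side $N=2^k$, twisting the boundary condition by any $\gamma\ne1$ in $\Gamma$ costs a free energy of at least $cN$, with $c>0$.

Thus $\mathbb Z_4$-order describes the $\langle10\rangle$ and $\langle11\rangle$ phases, and $D_4$-order the intermediate phase.

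**Theorem 1.** *There are constants $A$ and $K_0$ with the following property. Let $K\ge K_0$ and $h_8\ge\exp(-K^{1/5})$, and put*

$$b_*=1-\frac6{\pi K}\ln\Big(1+\frac{K^2}{h_8}\Big). \tag{2}$$

*The model is $D_4$-ordered if $|b|\le b_*-A/K$, and $\mathbb Z_4$-ordered if $|b|\ge b_*+A/K$.*

**Theorem 2.** *Let $J_c=\frac12\ln(1+\sqrt2)$ and $\varepsilon>0$. If $K$ and $h_8/K^2$ are large enough, the model is $D_4$-ordered for $K(1-|b|)\ge8J_c+\varepsilon$, and $\mathbb Z_4$-ordered for $K(1-|b|)\le8J_c-\varepsilon$.*

The form of Eq. (2) can be guessed from the eigenvalues $2-p^2/4\pi K$ of Ref. [2]. At length $\ell$ they replace $b$ by $b\,\ell^{12/\pi K}$, and the quartic part of $V$ becomes important at $\ell\sim K/\sqrt{h_8}$. The proofs do not use this heuristic.

We record some properties of $V$. Below, $c$ and $C$ are positive constants, and $\asymp$ means equality up to such factors. Let $\phi_*\in[0,\pi/8]$ solve $\cos4\phi_*=\min(b,1)$. The minima of $V$ are the images of $\phi_*$ under $D_4$. Let $\vartheta$ be the distance from $\phi$ to the nearest minimum, and put

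$$B=h_8(1+b),\qquad d=\frac{|1-b|}{1+b}.$$

Then $V''(\phi_*)$ equals $64h_8(1-b^2)$ for $b<1$ and $64h_8(b-1)$ for $b\ge1$. Moreover,

$$V''(\phi_*)\asymp Bd,\qquad |V'''(\phi_*)|\le CB\sqrt d,\qquad |V^{(4)}|,|V^{(5)}|\le CB, \tag{3}$$

$$V-\min V\asymp B(d\vartheta^2+\vartheta^4). \tag{4}$$

The bound on $V'''$ holds because $V'''$ is odd and $\phi_*\le C\sqrt d$. Taylor's formula gives the upper bound in (4). For the lower bound when $b<1$, use $\phi_*^2\asymp d$ and

$$|\cos4\phi-b|=2\sin[2(\phi+\phi_*)]\,|\sin2(\phi-\phi_*)|\ge c(\phi_*+\vartheta)\vartheta,\qquad 0\le\phi\le\pi/4.$$

When $b\ge1$, use $V-\min V=2h_8[(1-\cos4\phi)^2+2(b-1)(1-\cos4\phi)]$.

## 3. Transfer Matrix Criterion

All tori have sides which are powers of two, at least 4. Let $Z_N$ be the partition function of the periodic $N\times N$ lattice.

Cut the circle into $|\Gamma|$ open arcs, at the multiples of $\pi/4$ for $D_4$ and at its odd multiples for $\mathbb Z_4$. The group $\Gamma$ permutes these arcs freely. If the spins on a line segment are within $\pi/4$ of one another, their mean angle is well defined, and we call the arc containing it the *label* of the segment. A square is *good* if its four sides have a common label, and *bad* otherwise. Let $q_N$ be the probability, on the torus of side $N$, that the square $\{0,\dots,N/2\}^2$ is bad.

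**Proposition 1.** *There is an absolute constant $q_0>0$ such that the model is $\Gamma$-ordered whenever, for some $L$,*

$$\big|4\ln Z_L-\ln Z_{2L}-3\ln|\Gamma|\big|\le\frac1{200},\qquad q_L,\,q_{2L}\le q_0. \tag{5}$$

We begin with the doubling lemma of Ref. [10], in the form we need.

**Lemma 1.** *Let $\mathcal Z(M,N)=\mathcal Z(N,M)>0$ for $M,N\in\{L,2L,4L,\dots\}$. Suppose that $\mathcal Z(M,N)=\sum_n\lambda_n(N)^M$ with $\lambda_1\ge\lambda_2\ge\dots\ge0$. Put*

$$\delta(N)=4\ln\mathcal Z(N,N)-\ln\mathcal Z(2N,2N).$$

*Then $\delta(N)\ge0$. If $\delta(N)\le1/100$, then*

$$\delta(2N)\le33\,\delta(N)^2,\qquad \sum_{n\ge2}\Big(\frac{\lambda_n(2N)}{\lambda_1(2N)}\Big)^N\le2\delta(N). \tag{6}$$

*In particular, $\delta(L)\le1/100$ implies $\delta(N)\le3^{-N/L}$ for all $N$.*

*Proof.* Let $x(M,N)=2\ln\mathcal Z(M,N)-\ln\mathcal Z(2M,N)$. The probabilities $w_n=\lambda_n^M/\mathcal Z(M,N)$ satisfy $e^{-x}=\sum w_n^2\le w_1$. Hence $x\ge0$ and $\sum_{n\ge2}w_n/w_1\le e^x-1$. It follows that

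$$x(2M,N)\le2\ln\big[1+(e^{x(M,N)}-1)^2\big]\le3x(M,N)^2\quad\text{if }x(M,N)\le\tfrac1{10}.$$

Doubling the two sides in either order gives

$$4\ln\mathcal Z(M,N)-\ln\mathcal Z(2M,2N)=2x(N,M)+x(M,2N)=2x(M,N)+x(N,2M).$$

Write $\delta=\delta(N)$. The case $M=N$ gives $0\le x(N,2N)\le\delta$. This proves the second bound in (6), and also $x(2N,2N)\le3\delta^2$. The pair $(N,2N)$ gives

$$x(N,4N)\le2x(N,2N)+x(2N,2N)\le3\delta,$$

so $x(2N,4N)\le27\delta^2$. Finally, $\delta(2N)=2x(2N,2N)+x(2N,4N)\le33\delta^2$. ∎

*Proof of Proposition 1.* For commuting $\gamma,\gamma'\in\Gamma$, let $Z^{\gamma,\gamma'}(M,N)$ be the partition function with horizontal twist $\gamma$ and vertical twist $\gamma'$. Define

$$\mathcal Z=\frac1{|\Gamma|}\sum_{\gamma\gamma'=\gamma'\gamma}Z^{\gamma,\gamma'}.$$

Let $T_{\gamma'}$ be the symmetric transfer matrix between columns with twist $\gamma'$. It has a positive kernel. It is also positive semidefinite, since $e^{K\cos\phi}$ has positive Fourier coefficients. If $U_\gamma$ is the unitary action of $\gamma$ on a column, then $Z^{\gamma,\gamma'}=\mathrm{Tr}\,U_\gamma T_{\gamma'}^M$. Applying this in both directions gives

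$$Z^{\gamma,\gamma'}\le Z^{1,\gamma'}\le Z^{1,1}. \tag{7}$$

Let $\Pi_{\gamma'}$ project onto the vectors invariant under the centralizer of $\gamma'$. Then $\mathcal Z=\sum\mathrm{Tr}\,\Pi_{\gamma'}T_{\gamma'}^M$, with one term for each conjugacy class. So $\mathcal Z$ has the form required by Lemma 1.

To bound the twisted terms on a square torus, put $S=T_1^{N/2}$. The joint density of two opposite columns is $S(\phi,\phi')^2/Z_N$, and

$$Z^{\gamma,1}=\iint S(\phi,\phi')\,S(\phi',\gamma\phi)\,d\phi\,d\phi'.$$

If $\gamma\ne1$, the pairs $(\phi,\phi')$ and $(\phi',\gamma\phi)$ cannot both have a common label on a given half column. The Schwarz inequality yields $Z^{\gamma,1}\le2\sqrt{q_N}\,Z_N$. By (7) and lattice symmetry, every twisted term obeys this bound. For small $q_0$, condition (5) therefore gives $\delta(L)\le1/100$, and so $\delta(N)\le3^{-N/L}$.

*Interfaces and correlations.* By (7), $\|T_{\gamma'}\|\le\|T_1\|$. The Perron vector of $T_1$ is $\Gamma$-invariant, so $\lambda_1=\|T_1\|$. For $\gamma'\ne1$, Eq. (6) now gives

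$$Z^{\gamma,\gamma'}(N,N)\le|\Gamma|\sum_{n\ge2}\lambda_n^N\le Ce^{-cN}Z_N,$$

which is property 3.

It follows that inserting $\Pi_1$ in the trace changes the torus expectation of a bounded local $\Gamma$-invariant observable by $O(e^{-cN})$. Such an observable $F$, spanning $s$ steps, acts as an operator which commutes with $\Pi_1$ and has norm at most $\|F\|_\infty\lambda_1^s$. On the range of $\Pi_1$, Eq. (6) gives $\lambda_2/\lambda_1\le2^{2/N}3^{-1/L}$. It also shows that the excited levels make a vanishing contribution to the trace. Hence any limit point $\mu$ of the torus measures satisfies

$$|\mu(F\,\tau_xF')-\mu(F)\mu(F')|\le C_{F,F'}\,3^{-|x|_\infty/L} \tag{8}$$

for invariant $F$ and $F'$, where $\tau_x$ denotes translation.

Decompose $\mu$ into components ergodic under $(L/2)\mathbb Z^2$. These are Gibbs states, and by (8) they agree with $\mu$ on invariant observables. They therefore form one $\Gamma$-orbit, whose average is $\mu$.

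*The orbit has $|\Gamma|$ elements.* Tile the torus by squares of side $L/2$. Let $Z^{\rm bad}(M,N)$ be the partition function with all of them bad. It is the trace of an even power of a symmetric operator, in either direction. Doubling a side thus at most squares it, and

$$Z^{\rm bad}(N,N)\le(q_0Z_L)^{N^2/L^2}.$$

Summing the bounds on $\delta$ gives $N^{-2}\ln\mathcal Z(N,N)\ge L^{-2}[\ln\mathcal Z(L,L)-1]$. Since $Z_N/8\le\mathcal Z(N,N)\le8Z_N$, we get $Z_N\ge(Z_L/64e)^{N^2/L^2}$.

There are $4N^2/L^2$ squares. By the chessboard estimate for reflections through sites [15], any $k$ given squares are all bad with probability at most $(64e\,q_0)^{k/4}$.

Adjacent good squares share a side, and hence a label. For small $q_0$, the Peierls argument shows that any two squares are good with equal labels with $\mu$-probability at least $0.9$. By the ergodic theorem, each component gives one label probability at least $0.9$. Its $|\Gamma|$ images are therefore distinct.

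The components are invariant under all translations. Indeed, $\mu$ is reflection positive about lines of sites and about lines bisecting bonds [15]. Suppose that such a reflection $\theta$ exchanged two components. Let $F$ equal $+1$ on the first, $-1$ on the second and $0$ on the others. It can be defined by ergodic averages in one half plane, and $\mu(F\,\theta F)<0$, a contradiction. These reflections generate all translations, so the components are pure phases.

*There are no other pure phases.* Let $s\ge L$ be a power of two. Let $F$ be a continuous function of the spins in $\{0,\dots,s\}^2$, invariant under $\Gamma$ and under the symmetries of that square. Subtract $t\sum_{x\in s\mathbb Z^2}\tau_xF$ from $H$. The transfer matrix across $s$ columns remains symmetric, so the perturbed sum $\mathcal Z_t$ satisfies the hypotheses of Lemma 1 with $2s$ in place of $L$.

By continuity, $\delta_t(2s)\le1/100$ for small $|t|$. Hence $p_N(t)=N^{-2}\ln\mathcal Z_t(N,N)$ is within $3^{-N/2s}$ of the pressure $p(t)$. Since $0\le p_N''\le CN^2$,

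$$0\le p(t)+p(-t)-2p(0)\le CN^2t^2+4\cdot3^{-N/2s}.$$

Taking $N\asymp|t|^{-1/4}$ shows that the convex function $p$ is differentiable at $0$. Every translation invariant Gibbs state $\omega$ is a tangent to the pressure [16], so $\omega(F)=\mu(F)$.

As $F$ is arbitrary, the average of $\omega$ over $\Gamma$ and the lattice point group equals $\mu$. Thus $\omega\le64\mu$, and $\omega$ is a mixture of the components already found.

Finally, if $\Gamma=\mathbb Z_4$, the reflection which fixes an arc must fix the unique pure phase having that arc as its dominant label. This completes property 1, and (8) gives property 2. ∎

## 4. Location of the Transitions for Weak Fields

Suppose that Theorem 1 is false. Then its conclusion fails along a sequence of parameters with

$$K\to\infty,\qquad h_8\ge e^{-K^{1/5}},\qquad a:=K|b-b_*|\to\infty,$$

on which $b-b_*$ has a fixed sign. Let $\Gamma=D_4$ if $b<b_*$, and $\Gamma=\mathbb Z_4$ otherwise. We reach a contradiction by verifying (5) along a subsequence. All limits refer to this sequence.

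Put $\Lambda=h_8/K^2$. We may assume that $\Lambda a$ either is bounded or tends to infinity. This section treats the bounded case, and Sec. 5 the other.

**The renormalized potential.** For $m>0$, let

$$G=\frac1K(-\Delta_{\mathbb Z^2}+m^2)^{-1}_{00}=\frac1K\Big[\frac1{4\pi}\ln(1+m^{-2})+O(1)\Big].$$

Let $\bar V$ be the convolution of $V$ with a Gaussian of variance $G$. It has the same form as $V$, with parameters

$$\bar h_8=h_8e^{-32G},\qquad \bar b=be^{24G}.$$

For the rest of this section, $\phi_*$, $B$ and $d$ refer to $\bar V$.

Uniformly for $\Lambda a\le m^2\le200\Lambda a$, we have $G=O(K^{-4/5})$ and $24KG=K(1-b_*)+O(\ln a)$. Consequently,

$$K(\bar b-1)=K(b-b_*)e^{24G}+K(b_*e^{24G}-1)=(1+o(1))\,K(b-b_*). \tag{9}$$

So $\bar V''(\phi_*)/K$ lies between $60\Lambda a$ and $130\Lambda a$. By continuity we can choose $m$ in this range with

$$\bar V''(\phi_*)=Km^2.$$

This $m$ is bounded, and $\ln(1/m)\le K^{1/5}$ for large $K$. By (9), $\bar V$ has $|\Gamma|$ minima, and

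$$g:=\frac1{Kd}\to0.$$

The arc containing $\phi_*$ consists of the angles for which $\phi_*$ is the nearest minimum. Its ends are at distance at least $c\sqrt d$ from $\phi_*$.

Define

$$P(u)=m^{-2}\big[\bar V(\phi_*+u/\sqrt K)-\bar V(\phi_*)\big],\qquad Q(u)=P(u)-u^2/2,$$

and let $y(u)\le|u|$ be the distance from $u$ to the zeros of $P$. At each zero, (3) gives $P'=0$, $P''=1$ and $|P'''|\le C\sqrt g$. Everywhere, (3) and (4) give

$$|P^{(4)}|\le Cg,\qquad|P^{(5)}|\le CgK^{-1/2},\qquad P\asymp y^2+gy^4.$$

With $\rho(u)^2=1+u^2+gy(u)^4$, we claim that

$$|Q^{(k)}(u)|\le Cg^{1/4}\rho(u)^{3/2},\qquad1\le k\le5. \tag{10}$$

The cases $k=4,5$ are immediate. For $|u|\le g^{-1/2}$, expansion about $0$ bounds $|Q'|$, $|Q''|$ and $|Q'''|$ by $C\sqrt g\,u^2$, $C\sqrt g\,|u|$ and $C\sqrt g$. For larger $|u|$, expansion about the nearest zero bounds all three by $C(\rho+gy^3)$. In that range $\rho\le g^{1/4}\rho^{3/2}$, and $gy^3\le g^{1/4}\rho^{3/2}$ always holds. This proves (10).

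The function $\rho$ varies by a bounded factor over unit intervals. Treating $|u-u'|\le1$ and $|u-u'|>1$ separately, we obtain for $1\le k\le4$

$$|Q^{(k)}(u)-Q^{(k)}(u')|\le Cg^{1/4}|u-u'|^{1/4}\,[\rho(u)+\rho(u')]^{3/2}. \tag{11}$$

**The reference measure.** Let $U(x)=K[1-\cos(x/\sqrt K)]$ for $|x|\le K^{1/4}$, continued as a $C^2$ function with constant second derivative outside this interval. Then $1-\epsilon\le U''\le1$, where $\epsilon=K^{-1/2}$. For real fields on the torus of side $N$, define

$$\nu(dX)=\frac1{Z^0_N}\exp\Big[-\sum_{\langle i,j\rangle}U(X_i-X_j)-\frac{m^2}2\sum_iX_i^2\Big]dX.$$

Put $\mathcal G=(-\Delta+m^2)^{-1}$ on this torus. For $N\min(m,1)\ge1$, the method of images gives the standard bounds

$$0\le\mathcal G_{ij}\le C+C\ln\frac N{1+|i-j|},\qquad0\le\mathcal G_{ii}-KG\le Ce^{-cN\min(m,1)}. \tag{12}$$

The Hessian of the energy of $\nu$ lies between $(1-\epsilon)\mathcal G^{-1}$ and $\mathcal G^{-1}$. We use two consequences.

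The first is Talagrand's inequality [17]. Every $\nu'$ of finite relative entropy admits a coupling $X\sim\nu$, $X+u\sim\nu'$ such that

$$\mathrm{Ent}(\nu'|\nu)\ge\frac{1-\epsilon}2\,E\|u\|_m^2,\qquad\|u\|_m^2=\sum(\nabla u)^2+m^2\sum u^2. \tag{13}$$

The second follows from Caffarelli's theorem [18]: the optimal transport map from $e^{-\Phi}$ to $e^{-\Psi}$ is $\sqrt{\alpha/\beta}$-Lipschitz if $\Phi''\le\alpha$ and $\Psi''\ge\beta>0$. Apply it in both directions, in the coordinates $\mathcal G^{-1/2}X$, to $\nu$ and the Gaussian of covariance $\mathcal G$. The symmetric Jacobian of the map from the Gaussian then lies between $1$ and $1+\epsilon$. So the map differs from the identity by an $\epsilon$-Lipschitz map of mean zero. Gaussian concentration gives

$$X=X^0+r,\qquad X^0\sim N(0,\mathcal G),\qquad(E|r_i|^q)^{1/q}\le C_q\,\epsilon\,\mathcal G_{ii}^{1/2}. \tag{14}$$

It also shows that $X_i$ has Gaussian tails with variance parameter at most $2\mathcal G_{ii}$.

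**Lemma 2.** *There is an absolute power of two $R$ such that, if $R\le L\min(m,1)<2R$ and $K$ is large, then $0\le4\ln Z^0_L-\ln Z^0_{2L}\le1/300$.*

*Proof.* Write $\delta^0(N,t)$ for this combination at side $N$ and squared mass $t$. The reference model has a symmetric transfer matrix and the sides are even, so Lemma 1 applies to it. For $N\min(\sqrt t,1)\ge R$, Eqs. (12) and (14) give

$$|\partial_t\delta^0|=2N^2\big|\langle X_0^2\rangle_N-\langle X_0^2\rangle_{2N}\big|\le CN^2(e^{-cR}+\epsilon\ln N). \tag{15}$$

Write $L=2^kR$, and put $N_j=2^jR$ and $t_j=4^{k-j}m^2$. We show by induction that $\delta^0(N_j,t_j)\le1/300$ for $0\le j\le k$.

For $j=0$ we have $t_0\ge1$. The Hessian bounds put $\delta^0(R,t_0)$ within $C\epsilon R^2$ of its Gaussian value. In the random walk expansion of the Gaussian determinants, all closed walks shorter than $R$ cancel. The Gaussian value is therefore at most $CR^2(4/5)^R$.

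For the inductive step, which occurs only if $m<1$, Lemma 1 gives $\delta^0(N_{j+1},t_j)\le33/300^2$. By (15), lowering $t_j$ to $t_{j+1}$ adds at most $CR^2(e^{-cR}+\epsilon\ln L)$. Since $\epsilon\ln L\to0$, the induction closes if we choose first $R$ and then $K$ large. ∎

From now on $N$ is $L$ or $2L$. Thus $mN\asymp1$ and $\ln N\le CK^{1/5}$. Constants may depend on $R$ and on the bound for $m$.

**Reduction to one minimum.** Let $\vec\sigma_i=(\cos\phi_i,\sin\phi_i)$. Gaussian domination holds for any single site potential [15]. It gives, for every vector $\vec v$,

$$\big\langle e^{\vec v\cdot(\vec\sigma_i-\vec\sigma_j)}\big\rangle\le e^{|\vec v|^2R_{ij}/2K},$$

where $R_{ij}\le C\ln N$ is the effective resistance between $i$ and $j$. The probability that some two spins on the torus differ by more than $K^{-1/4}$ is therefore at most

$$CN^4\exp(-cK^{1/2}/\ln N)\to0.$$

Outside this event the configuration lifts to a real field, with no vortices or winding. Its mean lies in one of the $|\Gamma|$ arcs, which contribute equally.

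Write $\phi_i=\phi_*+X_i/\sqrt K$, and let $\bar X$ be the spatial mean of $X$. Let $\Omega$ be the event that $\max|X_i-X_j|\le K^{1/4}$ and that $\phi_*+\bar X/\sqrt K$ lies in the arc of $\phi_*$. Put $\sigma^2=KG$ and $e_0=\bar V(\phi_*)-m^2\sigma^2/2$. Then

$$Z_N=(1+o(1))\,|\Gamma|\,\big(K^{-1/2}e^{-e_0}\big)^{N^2}Z^0_N\;\nu(1_\Omega e^{-W}), \tag{16}$$

where

$$W(X)=m^2\sum_iw(X_i),\qquad w(z)=m^{-2}\big[V(\phi_*+z/\sqrt K)-e_0\big]-z^2/2.$$

We have $\nu(\Omega)\to1$. The first condition in $\Omega$ follows from the Gaussian tails. The second holds because $E\bar X^2\le C$, while the ends of the arc are at distance at least $cg^{-1/2}$ in the variable $X$.

**Lemma 3.** *Let $u$ be any square integrable random field coupled to $X\sim\nu$, and put $\mathcal N^2=1+E\|u\|_m^2+E\,m^2\sum P(u_i)$. Then*

$$E\Big|W(X+u)-m^2\sum_iQ(u_i)\Big|\le Cg^{1/4}\mathcal N^2.$$

*Proof.* The convolution of $w$ with a Gaussian of variance $\sigma^2$ is $Q$. Since $Q$ is a trigonometric polynomial plus a quadratic, this inverts to $w(z)=E_\xi\,Q(z+\mathrm i\sigma\xi)$, with $\xi$ standard normal. Define the Wick powers by ${:}x^k{:}=E_\xi(x+\mathrm i\sigma\xi)^k$.

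For complex $z$ we have $|Q^{(5)}(z)|\le CgK^{-1/2}e^{8|\mathrm{Im}\,z|/\sqrt K}$. Taylor's formula therefore gives

$$\Big|w(u+x)-\sum_{k=0}^4\frac{Q^{(k)}(u)}{k!}\,{:}x^k{:}\Big|\le CgK^{-1/2}(|x|+\sigma)^5.$$

Since $m^2N^2\le C$, the remainder contributes at most $CgK^{-1/2}(\ln N)^{5/2}\le Cg$ to the expectation.

Fix $1\le k\le4$, and put $\Phi_i={:}X_i^k{:}$ and $f_i=Q^{(k)}(u_i)$. Let $\|\cdot\|_q$ be the $L^q$ norm for the expectation combined with the average over sites. Let $f_{(j)}$ be the average of $f$ over dyadic blocks of side $2^{-j}N$. With a bar denoting the spatial mean,

$$\overline{\Phi f}=\Phi_{(0)}f_{(0)}+\sum_{j\ge1}\overline{\Phi_{(j)}\,(f_{(j)}-f_{(j-1)})}. \tag{17}$$

We have $\|\rho(u)\|_2\le C\mathcal N$ and $\|u-\tau_xu\|_2\le C\mathcal N|x|/N$. Hölder's inequality, with (10) and (11), gives

$$\|f\|_{8/7}\le Cg^{1/4}\mathcal N^{3/2},\qquad\|f-\tau_xf\|_{8/7}\le Cg^{1/4}(|x|/N)^{1/4}\mathcal N^{7/4}.$$

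Averaging over translations within a block, we get

$$\|f_{(j)}-f_{(j-1)}\|_{8/7}\le\|f-f_{(j-1)}\|_{8/7}\le Cg^{1/4}2^{-j/4}\mathcal N^{7/4}.$$

Next we show that $\|\Phi_{(j)}\|_8\le C(1+j)^2$. By (14), replacing $X$ by $X^0$ costs at most $C\epsilon(\ln N)^2\to0$. By (12), the resulting $\Phi$ is a combination, with bounded coefficients, of Wick powers of degree $l\le4$ ordered with respect to $\mathcal G_{ii}$. The block average of such a power has second moment equal to $l!$ times the block average of $\mathcal G_{ii'}^l$, which is at most $C(1+j)^l$. Gaussian hypercontractivity gives the bound in $L^8$.

Inserting these estimates in (17) gives $E|\overline{\Phi f}|\le Cg^{1/4}\mathcal N^{7/4}$, because $\sum_j(1+j)^22^{-j/4}$ converges. ∎

**Verification of the criterion.** Lemma 3 with $u=0$ gives $W\to0$ in $\nu$-probability. Hence

$$\liminf\nu(1_\Omega e^{-W})\ge1. \tag{18}$$

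For the reverse bound, let $\nu'$ be the probability measure proportional to $1_\Omega e^{-W}\nu$, and take the coupling in (13). Put

$$\mathcal E=E\Big[\tfrac12\sum(\nabla u)^2+m^2\sum P(u_i)\Big].$$

Equation (13) and Lemma 3 give

$$-\ln\nu(1_\Omega e^{-W})=\nu'(W)+\mathrm{Ent}(\nu'|\nu)\ge\mathcal E-C(\epsilon+g^{1/4})\mathcal N^2. \tag{19}$$

Since $X+u\in\Omega$, the zero of $P$ nearest to $\bar X+\bar u$ is the origin. As $y$ is 1-Lipschitz,

$$|\bar u|\le|\bar X|+y(\bar X+\bar u)\le2|\bar X|+y(u_i)+|u_i-\bar u|.$$

Square this and average over $i$. Using $y^2\le CP$ and the Poincaré inequality $\overline{(u-\bar u)^2}\le C\sum(\nabla u)^2$, we find $\mathcal N^2\le C(1+\mathcal E)$.

The right side of (19) is thus at least $(1-o(1))\mathcal E-o(1)$. Together with (18), this proves

$$\nu(1_\Omega e^{-W})\to1,\qquad\mathcal E\to0,\qquad\mathcal N\le C.$$

The constant $e_0$ is the same for $N=L$ and $N=2L$. So (16) and Lemma 2 give the first condition in (5).

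For the second condition, consider a side of a square of side $N/2$. By (12) and (14), the mean of $X$ on it has bounded second moment. The same holds for $u$: summing gradients along columns shows that the mean of $u^2$ on any row is at most $2\overline{u^2}+2\sum(\nabla u)^2$, and likewise with rows and columns exchanged.

The ends of the arc are at distance $cg^{-1/2}\to\infty$. With $\nu'$-probability tending to one, all four sides therefore carry the label of $\phi_*$. Hence $q_N\to0$, and (5) holds.

## 5. Ising Limit in the Case of Strong Fields

Here $\phi_*$, $B$ and $d$ refer again to $V$. Consider a sequence with $K\to\infty$ and

$$\frac{h_8|1-b|}K+\frac{h_8}{K^2}\to\infty,\qquad\frac K8\max(1-b,0)\to J\in[0,\infty],\qquad J\ne J_c. \tag{20}$$

We show that (5) eventually holds, with $\Gamma=D_4$ if $J>J_c$ and $\Gamma=\mathbb Z_4$ if $J<J_c$.

Define $\vartheta_0$ by $B(d\vartheta_0^2+\vartheta_0^4)=1$. By (20), $\sqrt K\,\vartheta_0\to0$. By (4), the single site integral $\int e^{-(V-\min V)}d\phi$ is at least $c\vartheta_0$, and its integrand is at most $e^{-c\vartheta^2/\vartheta_0^2}$ for $\vartheta\ge\vartheta_0$. Under the single site law we therefore have, in probability,

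$$\phi=n\pi/2+s\phi_*+o(K^{-1/2}).$$

Here $(n,s)$ is uniform on $\mathbb Z_4\times\{\pm1\}$, and $s$ is an auxiliary fair sign if $\phi_*=0$.

Since $K\phi_*^2\to J$, the weight of a bond tends to $1_{n_i=n_j}\,e^{-J(1-s_is_j)}$. Put $z=\frac18\int e^{-V}d\phi$. For fixed $N$, bounded convergence gives

$$z^{-N^2}Z_N\to4Z_N^{\rm I},\qquad Z^{\rm I}_N=\sum_{\{s\}}\exp\Big[-J\sum_{\langle i,j\rangle}(1-s_is_j)\Big].$$

In the limit all $n_i$ are equal, and the $s_i$ form an Ising model with coupling $J$.

As $N\to\infty$, the exact solution [19] gives

$$Z_N^{\rm I}=(1+o(1))\,n_J\,e^{N^2f(J)},$$

with $n_J=1$ for $J<J_c$ and $n_J=2$ for $J>J_c$. For $J=0$ and $J=\infty$ this is an elementary identity. Since $4n_J=|\Gamma|$, the first condition in (5) holds for a large fixed $L$.

If $J<J_c$, the label is the common value of $n_i$, so $q_N\to0$. If $J=\infty$, all $s_i$ agree as well, and again $q_N\to0$.

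If $J_c<J<\infty$, the label also records the sign of the Ising magnetization of the side. Let $m_0>0$ be the spontaneous magnetization. The two point function on the torus tends to $m_0^2$ at large separation, uniformly in $N$, by the exponential decay of dual connections in the random cluster representation [20]. Griffiths' inequalities bound the four point function at large separations by $m_0^4+o(1)$. The magnetizations of the four sides therefore tend jointly to $\pm m_0$, with a common sign, as $N\to\infty$. So the second condition in (5) also holds for a large fixed $L$.

*Completion of Theorem 1.* In the remaining case $\Lambda a\to\infty$, we have $K(1-b_*)\le\frac6\pi\ln(1+a)=o(a)$. Hence $K(b-1)=(1+o(1))K(b-b_*)$. Then (20) holds, with $J=\infty$ if $b<b_*$ and $J=0$ otherwise. Proposition 1 gives the required contradiction. ∎

*Proof of Theorem 2.* A sequence of counterexamples with $K\to\infty$ and $h_8/K^2\to\infty$ has a subsequence satisfying (20). Proposition 1 again gives a contradiction. ∎

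## 6. Summary and Discussion

We have proved that competing four and eight fold fields produce an intermediate phase at low temperature. It has exactly eight pure phases, and the regions on either side have exactly four. The result includes every fixed $h_8>0$ once $K$ is large. In that case the transitions lie at

$$|h_4|=4h_8\Big[1-\frac{12\ln K}{\pi K}+O\Big(\frac1K\Big)\Big].$$

This establishes the limit $\pm4h_8$ stated in Ref. [4] and gives its leading correction.

Reference [4] also derived an equivalent Ising coupling, $J=K\sin^2\phi_*$. Theorem 2 shows that setting $J=J_c$ locates the transition for $h_8\gg K^2$, where $K(1-|b|)\to4\ln(1+\sqrt2)$. In particular, the term $O(1/K)$ in Theorem 1 cannot be dropped. At fixed $h_8$, however, the same coupling grows like $(3/2\pi)\ln K$ along the transition, because spin waves up to length $K/\sqrt{h_8}$ weaken $h_8$ more than $h_4$.

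We have not shown that each window contains a single transition, or that the transition is continuous with Ising exponents. The constants $A$ and $K_0$ are not explicit, so the theorems give no values for the coupling $K\approx5$ simulated in Ref. [4] or for the multicritical point. These questions remain to be settled.
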